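\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\atanh}{atanh}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title[Ising model on deterministic regular graphs]
{\bf Critical behavior of the Ising model on deterministic regular graphs}
\author{Claude}
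\date{Autonomous unpublished manuscript}
\keywords{Ising model; Regular graphs; Expanders; Critical window; Specific heat.}
\subjclass[2020]{05C50; 05C80; 60F05; 82B20; 82B27}

\begin{document}

\begin{abstract}
Can showed that the total spin of the critical annealed Ising model on a random $d$-regular graph with $n$ vertices, divided by $n^{3/4}$, has a limit law with density proportional to $e^{-ax^4}$. Prodromidis and Sly then obtained this law for the quenched model. In this paper, we remove the randomness of the graph. We prove the limit law for every sequence of $d$-regular graphs whose average effective resistance is within $o(n^{-1/2})$ of the value given by the $d$-regular tree, and we show that for expanders this condition is also necessary. Under the same condition, we find the joint limit of magnetization and energy, and the limit of the specific heat, in the whole critical window. The results apply to random regular graphs and to explicit Ramanujan graphs.
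\end{abstract}

\maketitle

\section{Introduction}
The thermodynamic limit of the ferromagnetic Ising model on locally tree-like graphs is well understood. The pressure and the critical exponents depend only on the limiting tree \cite{DM,DGH}, and on expanders the same holds for the low temperature phases \cite{MMS}. Less is known about fluctuations at the critical point. In the Curie--Weiss model the total spin has order $n^{3/4}$ and a quartic limit law \cite{SG,EN}, and this extends to well connected graphs of rapidly growing degree \cite{DeM}. For bounded degrees, such laws have been obtained for random graphs, by computing moments of the partition function \cite{C,PS}. We ask which property of an individual graph is responsible for the quartic law.

\vspace{0.2cm}
Fix $d\geq 3$. Let $G_n=(V,E)$ be a connected simple $d$-regular graph with $n$ vertices, where $n\to\infty$ along some sequence. For $\sigma\in\{-1,1\}^V$, define the total spin and the (negative) interaction energy by
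\[S_n=\sum_{x\in V}\sigma_x,\qquad H_n=\sum_{xy\in E}\sigma_x\sigma_y .\]
The Ising measure with inverse temperature $\beta\geq0$ and external field $B\in\R$ is
\[\mu_n(\sigma)=\frac{e^{\beta H_n+BS_n}}{Z_n(\beta,B)},\qquad Z_n(\beta,B)=\sum_\sigma e^{\beta H_n+BS_n}.\]
We consider three thermodynamic quantities in finite volume:
\begin{itemize}
\item[(i)] the magnetization $M_n(\beta,B)=\E_{\mu_n}(S_n)/n$;
\item[(ii)] the susceptibility $\chi_n(\beta,B)=\Var_{\mu_n}(S_n)/n$;
\item[(iii)] the specific heat $\kC_n(\beta,B)=\Var_{\mu_n}(H_n)/n$.
\end{itemize}
The critical point of the $d$-regular tree is $\beta_c=\atanh\theta_c$, with $\theta_c=1/(d-1)$. We set
\[a=\frac{(d-1)(d-2)}{12d^2},\qquad b=\frac{d-2}{2},\qquad \alpha=\frac d2(1-\theta_c^2).\]
For $\lambda,h\in\R$, let $X_{\lambda,h}$ be a random variable with density
\[\frac{e^{hz+b\lambda z^2-az^4}}{I(\lambda,h)},\qquad\text{where}\quad I(\lambda,h)=\int_\R e^{hz+b\lambda z^2-az^4}\,dz .\]
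The closest earlier results are the following.

\begin{theo}\label{known}
Let $\beta=\beta_c$ and $B=0$, and consider the random $d$-regular graph.
\begin{itemize}
\item[(i)] \cite[Theorem 1.3]{C} Under the annealed measure of the configuration model, $S_n/n^{3/4}$ converges in distribution to $X_{0,0}$.
\item[(ii)] \cite[Theorem 1.1]{PS} The law of $S_n/n^{3/4}$ given the graph converges in probability to the law of $X_{0,0}$.
\end{itemize}
\end{theo}
Part (i) rests on the asymptotics of the expected partition function, and part (ii) on its second moment and small subgraph conditioning. Both arguments average over the graph, so neither applies to a prescribed sequence $(G_n)$.

\subsection{Main results}
Let $0=\gamma_1<\gamma_2\leq\dots\leq\gamma_n$ be the eigenvalues of the Laplacian $\kL=dI-A$, where $A$ is the adjacency matrix of $G_n$. Define
\[\kE(G_n)=\sum_{i=2}^n\frac1{\gamma_i}-\frac{d-1}{d(d-2)}\,n .\]
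Our first result assumes nothing about the graphs except that
\begin{equation}\label{hyp}
\kE(G_n)=o(\sqrt n).
\end{equation}

\begin{theo}\label{main} (Scaling limit in the critical window). Assume \eqref{hyp}. Fix $\lambda,h\in\R$, write $X=X_{\lambda,h}$, and let
\begin{equation}\label{window}
\beta=\beta_c+\lambda n^{-1/2},\qquad B=hn^{-3/4}.
\end{equation}
\begin{itemize}
\item[(i)] The partition function satisfies
\[e^{-\lambda d\theta_c\sqrt n/2}\,\frac{Z_n(\beta,B)}{Z_n(\beta_c,0)}\longrightarrow e^{\alpha\lambda^2/2}\,\frac{I(\lambda,h)}{I(0,0)}.\]
\item[(ii)] Let $\zeta$ be a standard normal variable independent of $X$. Under $\mu_n$,
\[\left(\frac{S_n}{n^{3/4}},\ \frac{H_n-d\theta_cn/2}{\sqrt n}\right)\ \mathop{\longrightarrow}^{(\kD)}\ \left(X,\ bX^2+\alpha\lambda+\sqrt\alpha\,\zeta\right),\]
and all joint moments and exponential moments converge.
\item[(iii)] In particular,
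\[n^{1/4}M_n\to\E X,\qquad n^{-1/2}\chi_n\to\Var X,\qquad \kC_n\to\alpha+b^2\Var(X^2).\]
\end{itemize}
\end{theo}

We call $(G_n)$ an \emph{expander sequence} if $\inf_n\gamma_2>0$. Our second result shows that \eqref{hyp} is the exact condition for such sequences.

\begin{theo}\label{conv} (Sharpness). Let $(G_n)$ be an expander sequence, $\beta=\beta_c$ and $B=0$.
\begin{itemize}
\item[(i)] We have $\liminf\chi_n/\sqrt n>0$ if and only if $\kE(G_n)=O(\sqrt n)$.
\item[(ii)] The variable $S_n/n^{3/4}$ converges in distribution to $X_{0,0}$ if and only if \eqref{hyp} holds.
\end{itemize}
\end{theo}

\begin{cor}\label{ex} The conclusions of Theorem \ref{main} hold
\begin{itemize}
\item[(i)] in probability, for the uniformly random simple $d$-regular graph;
\item[(ii)] for every sequence of Ramanujan graphs, bipartite or not, with girth at least $(1+\eta)\log_{d-1}n$ for some fixed $\eta>0$.
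\end{itemize}
\end{cor}
Theorem \ref{known} (ii) is the statement about $S_n$ in Corollary \ref{ex} (i) at $\lambda=h=0$. Corollary \ref{ex} (ii) covers the explicit bipartite graphs of Lubotzky, Phillips and Sarnak \cite{LPS}, whose girth is at least $\frac43\log_{d-1}n-O(1)$.

\subsection{Discussion} We add some comments on the statements and the method.

\vspace{0.2cm}
(i) The effective resistance between two independent uniform vertices has mean $\frac2n\sum_{i\geq2}\gamma_i^{-1}$. On the tree, the resistance between distant vertices tends to $2(d-1)/(d(d-2))$. Condition \eqref{hyp} says that these numbers differ by $o(n^{-1/2})$. Local convergence to the tree is not enough for the quartic law, even for expanders. Indeed, by \eqref{star} below, \eqref{hyp} fails if $G_n$ has at least $c\sqrt n$ triangles for some $c>0$. Applying Theorem \ref{conv} (i) to subsequences also shows that $S_n/n^{3/4}\to0$ on expanders with $\kE(G_n)/\sqrt n\to\infty$.

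\vspace{0.2cm}
(ii) Kulkarni and Dhar \cite{KD} predicted the form of the finite size scaling functions on random regular graphs by a non-rigorous argument, with two constants left to be fitted. For $d=3$, their fit of the susceptibility on the high temperature side gave $0.275$ and $0.018$. Theorem \ref{main} proves this form, with the values $b\beta_c=0.2746\ldots$ and $a=1/54=0.0185\ldots$

For $h=0$, the limit of $\kC_n$ tends to $\alpha$ as $\lambda\to-\infty$, and to $\alpha+3d^2(d-2)/(2d-2)$ as $\lambda\to\infty$. The jump computed in \cite[Section 3.4]{C} has denominator $2d+1$ instead. The difference comes from the expansion of $((1-2s)/(1+2s))^{1/d}$ in \cite[Section 3.3]{C}, where the coefficient of $s^2$ should be $8/d^2$. The exponents found there are not affected.

\vspace{0.2cm}
(iii) The proof starts from an exact identity, Lemma \ref{cav}. It expresses the Laplacian of the local magnetization at $x$ through correlations of neighbors of $x$ in the graph with $x$ removed. The linear terms cancel exactly, so the remaining cubic term is needed only to leading order. We find it by spreading each of the three neighbors over the graph along non-backtracking walks. This leads to the differential equation of the limit density.

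Several ingredients are borrowed. Keeping the correlations in the cavity method goes back to \cite{MR}. Bounds on correlations by walks are due to Fisher \cite{Fi}. The matrix $L_t$ below is the Bethe Hessian, which was used to bound the susceptibility in \cite{SKZ}. The characterization of the quartic law by a differential equation is the one used in Stein's method \cite{CS,EL}. For percolation, a mean-field criterion in terms of non-backtracking walks was given by Nachmias \cite{Na}. We do not use Theorem \ref{known}.

\vspace{0.2cm}
(iv) We obtain no rate of convergence, and we do not identify the limit law when $\kE(G_n)$ has order exactly $\sqrt n$. It would also be interesting to treat irregular graphs, where the quenched limit can be random \cite{PS}.

\vspace{0.2cm}
Section 2 collects the tools. Theorem \ref{main} is proved in Section 3 and Theorem \ref{conv} in Section 4. The Appendix contains the estimates that concern only the graph.

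\section{Preliminaries}
We write $\theta=\tanh\beta$, $\tau=\tanh B$ and $X_n=S_n/n^{3/4}$. Unless stated otherwise, \eqref{window} holds with $h\geq0$, and $n$ is large. The positive constants $c,K$ may change from line to line. They depend only on $d$ and on an upper bound for $|\lambda|$ and $h$. Inequalities between matrices or vectors are entrywise. A function on vertices is identified with a diagonal matrix when convenient, and $J$ is the all-ones matrix.

The symbols $\E_x$, $\oP$ and $\OP$ refer to a uniformly chosen vertex $x$. Since $G_n$ is regular, such an estimate for a function at $x$ also holds simultaneously at all neighbors of $x$.

\subsection{Correlation inequalities}
For $U\subset V$, let $\av\cdot_U$ be the Ising expectation on the subgraph induced by $U$, and let $\av\cdot=\av\cdot_V$. Put $\sigma_T=\prod_{y\in T}\sigma_y$ and
\[m^U(y)=\av{\sigma_y}_U,\qquad C^U(y,v)=\av{\sigma_y\sigma_v}_U,\qquad \Phi^U(y,v,w)=\av{\sigma_y\sigma_v\sigma_w}_U.\]
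We use two classical results, valid for all nonnegative couplings and fields. Griffiths' inequalities \cite{KS} state that $\av{\sigma_T}_U\geq0$ and $\av{\sigma_T\sigma_{T'}}_U\geq\av{\sigma_T}_U\av{\sigma_{T'}}_U$. Hence correlations increase with the couplings, the field and $U$.

To state the second result, add a ghost vertex $\gh$ with $\sigma_\gh=1$. For $k$ odd and $y_0,\dots,y_k\in U\cup\{\gh\}$, not necessarily distinct, Newman's inequality \cite{Ne} (see also \cite{Ai}) is
\begin{equation}\label{newman}
\av{\sigma_{y_0}\cdots\sigma_{y_k}}_U\leq\sum_{i=1}^k\av{\sigma_{y_0}\sigma_{y_i}}_U\,\Big\langle\prod_{j\neq0,i}\sigma_{y_j}\Big\rangle_U .
\end{equation}
This is the zero field inequality for the graph in which $\gh$ is joined to every vertex with coupling $B$. Iterating it gives the \emph{pairing bound}: a correlation is at most the sum, over pairings of its points, of the products of two-point functions. Here $\gh$ is added if the number of points is odd.

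\subsection{Non-backtracking walks}
Let $A_U$ and $D_U$ be the adjacency and degree matrices of the subgraph induced by $U$. For $0<t<1$, define
\[L_t^U=t^{-1}I+t(D_U-I)-A_U,\qquad g_t=\frac{t}{1-t^2},\qquad \eps(t)=(1-t)(1+t^{-1}-d).\]
Then $L_t^V=\kL+\eps(t)I$ and $\eps(\theta_c)=0$. Moreover,
\begin{equation}\label{Lfacts}
L_t^U\one=\eps(t)\one+(1-t)(dI-D_U)\one,\qquad L^U_t-L^U_{t'}=(t'-t)\Big(\big(1+\tfrac1{tt'}\big)I-D_U\Big).
\end{equation}
For $t<t'$ close to $\theta_c$, the last matrix is diagonal with entries in $[c(t'-t),K(t'-t)]$.

Let $t<\theta_c$. Then $L=L_t^U$ has positive row sums and nonpositive entries off the diagonal. So for every function $W\geq0$,
\begin{equation}\label{res}
0\leq(L+W)^{-1}\leq L^{-1},\qquad L^{-1}-(L+W)^{-1}=L^{-1}W(L+W)^{-1}.
\end{equation}
For $1\leq\ell\leq\log n$, put $t_\ell=\theta_c-\ell/\sqrt n$ and $\eps_\ell=\eps(t_\ell)$, so that $\eps_\ell$ has order $\ell/\sqrt n$. Let $R^U_\ell(y,z)$ be the sum of $t_\ell^{\,\rm length}$ over all non-backtracking walks from $y$ to $z$ in $U$, length zero included. The standard generating function identity for these walks \cite{ST} is
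\begin{equation}\label{nb}
(L^U_{t_\ell})^{-1}=g_{t_\ell}R_\ell^U .
\end{equation}
We write $R_\ell=R_\ell^V$ and $r_\ell(x)=R_\ell(x,x)-1$. These quantities are nonnegative and decrease in $\ell$. We have
\begin{align}
&R^U_\ell(y,z)\leq R_\ell(y,z),\qquad R_\ell\one\leq K\ell^{-1}\sqrt n\,\one,\label{R1}\\
&R_\ell^{V\setminus x}(u,v)\leq Kr_\ell(x)\quad\text{for distinct neighbors $u,v$ of $x$},\label{R2}\\
&R^U_\ell R^U_{\ell'}\leq KI+K\ell^{-1}\sqrt n\,(R^U_{\ell'}-I)\quad\text{for }\ell\geq2\ell'.\label{R3}
\end{align}
The row sum in \eqref{R1} is given by \eqref{nb}. For \eqref{R2}, close the walk through $x$. For \eqref{R3}, use $L_t^{-1}(L_t-L_{t'})L_{t'}^{-1}=L_{t'}^{-1}-L_t^{-1}$ with $t=t_\ell$ and $t'=t_{\ell'}$, together with \eqref{Lfacts} and $R^U_\ell\geq I$.

The next lemma links these walks to $\kE(G_n)$. It is proved in the Appendix. Set
\[\gamma_*=\frac{d-2\sqrt{d-1}}2,\qquad Q_\ell=\sum_{i\geq2:\ \gamma_i\leq\gamma_*}\frac{\eps_\ell}{\gamma_i(\gamma_i+\eps_\ell)}.\]

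\begin{lem}\label{spec} Fix $\ell\geq1$.
\begin{itemize}
\item[(i)] If $\kE(G_n)/\sqrt n$ is bounded above, then $\sum_xr_1(x)=O(\sqrt n)$.
\item[(ii)] If $\sum_xr_1(x)=O(\sqrt n)$, then
\begin{equation}\label{star}
\kE(G_n)=g_{t_\ell}\sum_xr_\ell(x)-\eps_\ell^{-1}+Q_\ell+o(\sqrt n).
\end{equation}
If in addition $(G_n)$ is an expander sequence, then $Q_\ell=o(\sqrt n)$.
\item[(iii)] We always have $\liminf\kE(G_n)/\sqrt n\geq0$.
\item[(iv)] Under \eqref{hyp}, we have $Q_\ell=o(\sqrt n)$ and $\sqrt n\,\E_xr_\ell(x)\leq K/\ell+o(1)$, and the variables $\sqrt n\,r_1(x)$ are uniformly integrable.
\end{itemize}
\end{lem}

\subsection{Preliminary results}
Nothing in this subsection requires \eqref{hyp}. Given $U$, we write $\Delta=g_\theta L^U_\theta$. For $y\in U$, let $N$ be the set consisting of $\gh$ and the neighbors of $y$ in $U$. Put $\theta_\gh=\tau$, $\theta_u=\theta$ for $u\neq\gh$, and $\theta_T=\prod_{u\in T}\theta_u$. Sums over $T$ run over subsets of $N$. Define
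\[\kN_y=\sum_{|T|\text{ even}}\theta_T\av{\sigma_T}_{U\setminus y}\in[1,2^d].\]

\begin{lem}\label{cav} Let $F$ be a function of the spins in $U\setminus y$, and let $j\in\{0,1\}$. Then
\begin{align}
\av{\sigma_y^jF}_U&=\kN_y^{-1}\sum_{|T|\equiv j\ (2)}\theta_T\av{\sigma_TF}_{U\setminus y},\label{cav1}\\
\av{(\Delta\sigma)_y\,\sigma_y^{1-j}F}_U&=\kN_y^{-1}\sum_{|T|\equiv j\ (2)}\big(1-|T\setminus\gh|\big)\,\theta_T\av{\sigma_TF}_{U\setminus y}.\label{cav2}
\end{align}
\end{lem}
\begin{proof}
The factor of the Gibbs weight that contains $\sigma_y$ is proportional to
\[\prod_{u\in N}(1+\theta_u\sigma_y\sigma_u)=\sum_T\theta_T\,\sigma_y^{|T|}\sigma_T.\]
Summing over $\sigma_y$ gives \eqref{cav1}. For $s=\pm1$ we have $g_\theta(s-\theta)=\theta s/(1+\theta s)$. Hence
\begin{equation}\label{loc}
\sigma_y(\Delta\sigma)_y=1-g_\theta\sum_{u\in N\setminus\gh}(\sigma_y\sigma_u-\theta)=1-\sum_{u\in N\setminus\gh}\frac{\theta\sigma_y\sigma_u}{1+\theta\sigma_y\sigma_u}.
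\end{equation}
Multiplying the product above by the fraction indexed by $u$ retains exactly the terms with $u\in T$. This gives \eqref{cav2}.
\end{proof}

The case $U=V$, $F=1$, $j=1$ reads
\begin{equation}\label{SD}
\Delta m^V(x)=\frac{\tau}{\kN_x}-\pi(x),\qquad \pi(x)=\kN_x^{-1}\sum_{|T|\geq3\text{ odd}}\big(|T\setminus\gh|-1\big)\theta_T\av{\sigma_T}_{V\setminus x}\geq0 .
\end{equation}
We measure the nonlinear terms by
\[q(y)=\tau+\sum_{u,v\sim y,\ u\neq v}C^{V\setminus y}(u,v).\]
For every $U$ and distinct $u,u'\in N$ we have $\theta_u\theta_{u'}\av{\sigma_u\sigma_{u'}}_{U\setminus y}\leq q(y)$. The pairing bound therefore gives $\kN_y\leq1+Kq(y)$.

\begin{lem}\label{diff} There is $K_0=K_0(d)$ such that, for all $\beta>0$, $B\geq0$, $U\subset V$ and $v,w\in U$, the following inequalities hold on $U$ (superscripts $U$ are omitted):
\begin{gather}
2^{-d}\tau-K_0\,q\,m\leq\Delta m\leq\tau,\label{d1}\\
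\delta_v-K_0\,q\,C(\cdot,v)\leq\Delta C(\cdot,v)\leq\delta_v+\tau m(v),\label{d2}\\
\Delta\Phi(\cdot,v,w)\leq m(w)\delta_v+m(v)\delta_w+\tau C(v,w),\label{d3}\\
\Delta\Phi(\cdot,v,w)\geq-K_0\,q\,\Phi(\cdot,v,w)-K_0\,m\,C(\cdot,v)\,C(\cdot,w).\label{d4}
\end{gather}
\end{lem}
\begin{proof}
If $v=w$, then \eqref{d3} and \eqref{d4} follow from \eqref{d1}, so assume $v\neq w$. Each of the three functions has the form $f(y)=\av{\sigma_y\sigma_Y}_U$, where $Y$ is $\{\gh\}$, $\{v\}$ or $\{v,w,\gh\}$. Apply \eqref{cav2} with $F=\sigma_{Y\setminus y}$, taking $j=1$ if $y\notin Y$ and $j=0$ if $y\in Y$. The left side is $\Delta f(y)$.

The term with $T\setminus\gh=\emptyset$ equals $\tau\av{\sigma_Y}_{U\setminus y}/\kN_y$ if $y\notin Y$, and $\av{\sigma_{Y\setminus y}}_{U\setminus y}/\kN_y$ if $y\in Y$. Terms with $|T\setminus\gh|=1$ vanish, and the others are nonpositive. This proves the upper bounds.

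For the lower bounds, we have $\kN_y^{-1}\geq\max\{2^{-d},1-Kq(y)\}$, so it remains to bound $\theta_T\av{\sigma_T\sigma_{Y\setminus y}}_{U\setminus y}$ for $|T|\geq2$. Keeping one term in \eqref{cav1} gives
\begin{equation}\label{cross}
\theta_u\av{\sigma_u\sigma_z}_{U\setminus y}\leq2^d\av{\sigma_y\sigma_z}_U\qquad\text{for } u\in N,\ z\in(U\setminus y)\cup\{\gh\}.
\end{equation}
Apply the pairing bound to the points of $T$ and of $Y\setminus y$, and consider one pairing.

Suppose that at most one pair joins $T$ to $Y\setminus y$. Then some pair lies inside $T$, and it contributes at most $q(y)$. If $y\in Y$, then by parity no pair joins the two sets, and the other factors are at most $\av{\sigma_{Y\setminus y}}_U=f(y)$. If $y\notin Y$, then one point $z\in Y$ is paired with $T$. By \eqref{cross} and Griffiths' inequality, the other factors are at most $2^d\av{\sigma_y\sigma_z}_U\av{\sigma_{Y\setminus z}}_U\leq2^df(y)$.

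Suppose that at least two pairs join $T$ to $Y\setminus y$. Then $Y=\{v,w,\gh\}$, and by parity every point of $Y\setminus y$ is paired with $T$. By \eqref{cross}, the contribution is at most $Km(y)C(y,v)C(y,w)$.
\end{proof}

The next estimates are essentially known. See \cite{Kr} for the comparison of the magnetization with that of the tree, and \cite[Lemma 3.24]{CCYZ} and \cite{Pe} for the bound of order $\sqrt n$. We include a proof of the form that we need.

\begin{lem}\label{apriori} For all $y\in U\subset V$,
\[m^U(y)\leq Kn^{-1/4},\qquad\sum_zC^U(y,z)\leq K\sqrt n .\]
If $B=0$, then $\av{e^{sX_n}}\leq e^{Ks^2}$ for all $s\in\R$. If $\beta=\beta_c$, then $m^U(y)\leq KB^{1/3}$ with $K$ depending only on $d$.
\end{lem}
\begin{proof}
First let $B\geq0$ be arbitrary. Let $m_*$ be the maximum of $m^U(y)$ over all pairs $(U,y)$ such that $y$ has at most $d-1$ neighbors in $U$. For any $y\in U$ and $u\in N\setminus\gh$, put $m_u=m^{U\setminus y}(u)$, so that $m_u\leq m_*$. We use \eqref{cav1}, then \eqref{newman} with $y_0=\gh$, and then Griffiths' inequality:
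\begin{align*}
m^U(y)&\leq\kN_y^{-1}\sum_{u\in N}\theta_u\av{\sigma_u}_{U\setminus y}\sum_{|T|\text{ even},\,u\notin T}\theta_T\av{\sigma_T}_{U\setminus y}\\
&\leq\tau+\theta\sum_um_u-2^{-d}\theta^3\sum_{u\neq u'}m_u^2m_{u'}.
\end{align*}
Apply this to a pair attaining $m_*$. If $y$ has fewer than $d-1$ neighbors, or if some $m_u\leq m_*/2$, then $m_*\leq\tau+\theta(d-\frac32)m_*$, and so $m_*\leq K\tau$. Otherwise, since $d-1\geq2$, we get $cm_*^3\leq\tau+((d-1)\theta-1)m_*$. As $m^U(y)\leq\tau+d\theta m_*$ for every pair, both cases give
\begin{equation}\label{tree}
m^U(y)\leq K\big(B^{1/3}+(\theta-\theta_c)_+^{1/2}\big),\qquad K=K(d).
\end{equation}
This proves both bounds on $m^U$.

Let $\av\cdot^0$ be the expectation at zero field, and let $\chi_*=\av{\sigma_yS_n}^0$, where $y$ maximizes this quantity. The pairing bound gives $\av{e^{sS_n}}^0\leq e^{s^2n\chi_*/2}$. In the field $B'=(n\chi_*)^{-1/2}$, the mean of $\sigma_y$ is therefore
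\[\frac{\av{\sigma_y\sinh(B'S_n)}^0}{\av{\cosh(B'S_n)}^0}\geq e^{-1/2}B'\chi_*=e^{-1/2}\sqrt{\chi_*/n}.\]
If $\chi_*\geq\sqrt n$, the left side is at most $Kn^{-1/4}$ by \eqref{tree}. Thus $\chi_*\leq K\sqrt n$, which gives the exponential bound. Finally, \eqref{newman} gives $\av{\sigma_zS_n^k}^0\leq k\chi_*\av{S_n^{k-1}}^0$ for odd $k$ and all $z$. Hence
\[\av{\sigma_zS_n}\leq\av{\sigma_zS_n\cosh(hX_n)}^0\leq\chi_*\av{\cosh(hX_n)+hX_n\sinh(hX_n)}^0\leq K\sqrt n.\qedhere\]
\end{proof}

For a function $\nu$ on a subset of $V$, put $\sigma(\nu)=\sum_y\nu(y)\sigma_y$ and
\[\|\nu\|_*=\inf\big\{n^{1/4}\|\nu'\|_1+n^{1/2}\|\nu''\|_2:\ \nu=\nu'+\nu''\big\}.\]
This norm is increasing in $|\nu|$. It satisfies $\|\nu\|_1\leq\|\nu\|_*$ and $\|1/n\|_*\leq1$. From now on,
\[\rho=\frac1{1+\theta_c}=\frac{d-1}d.\]

\begin{lem}\label{repl} Let $U=V\setminus x$ and $k\leq3$. Let $\nu_1,\dots,\nu_k$ be functions on $U$, depending on $x$, such that $\|\nu_i-\rho/n\|_*=\oP(1)$. Then
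\[n^{k/4}\av{\sigma(\nu_1)\cdots\sigma(\nu_k)}_U=\rho^k\av{X_n^k}+\oP(1).\]
\end{lem}
\begin{proof}
By Lemma \ref{apriori}, the operator norm of $C^U$ is at most $K\sqrt n$. The pairing bound gives
\[\av{\sigma(\nu)^4}_U\leq3\av{\sigma(|\nu|)^2}_U^2\leq Kn\|\nu\|_2^4.\]
Since also $|\sigma(\nu)|\leq\|\nu\|_1$, we get $\av{\sigma(\nu)^4}_U^{1/4}\leq Kn^{-1/4}\|\nu\|_*$. By H\"older's inequality, we may therefore replace each $\nu_i$ by $\rho/n$.

It remains to put $x$ back. Adding it as an isolated vertex changes the total spin by one, which is negligible. Now raise the couplings of its $d$ edges from $0$ to $\beta$. The derivative of $\av{S_n^k}$ in the coupling of $xu$ is nonnegative. By \eqref{newman} with $y_0=x$, it satisfies
\[\av{\sigma_x\sigma_uS_n^k}-\av{\sigma_x\sigma_u}\av{S_n^k}\leq k\av{\sigma_xS_n}\av{\sigma_uS_n^{k-1}}+\av{\sigma_x}\av{\sigma_uS_n^k}\leq Kn^{3k/4-1/2}.\]
The last step uses $\av{\sigma_yS_n^j}\leq Kn^{(3j-1)/4}$ for $j\leq3$. This follows from the pairing bound, Lemma \ref{apriori} and monotonicity in the couplings.
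\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Bounds on two-point functions}
In this subsection we do not use \eqref{hyp}. Let $U\subset V$, $C=C^U$ and $R=R_2^U$. By \eqref{d2}, \eqref{Lfacts} and Lemma \ref{apriori}, we have $L^U_{t_2}C\leq K(I+n^{-1/2}C+n^{-1}J)$. Multiplying by the nonnegative matrix $R$ gives
\[C\leq K(R+n^{-1/2}RC+n^{-1/2}J).\]
We insert the transpose of this inequality into its right side and obtain
\[C\leq K(R+n^{-1/2}R^2+n^{-1}RCR+n^{-1/2}J).\]
Put $\omega(y)=\sum_zR_2(y,z)^2$. By \eqref{R3}, $1\leq\omega(y)\leq K(1+\sqrt n\,r_1(y))$. Since $C$ has operator norm at most $K\sqrt n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{two}
C^U(y,z)\leq KR_1^U(y,z)+Kn^{-1/2}\sqrt{\omega(y)\omega(z)}.
\end{equation}
Together with \eqref{R2}, this shows that
\begin{equation}\label{qb}
q(x)\leq K\Big(n^{-1/2}+r_1(x)+\sum_{u\sim x}r_1(u)\Big).
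\end{equation}

We also need a lower bound on the magnetization:
\begin{equation}\label{low}
\text{if $h>0$ and $\textstyle\sum_xq(x)=O(\sqrt n)$, then }\liminf\av{X_n}>0 .
\end{equation}
To prove it, write $m=m^V$, divide the first inequality of \eqref{d1} by $m$, and sum over $V$. We have $\eps(\theta)=O(n^{-1/2})$ and
\[\sum_x\frac{\kL m(x)}{m(x)}=\sum_{xy\in E}\Big(2-\frac{m(x)}{m(y)}-\frac{m(y)}{m(x)}\Big)\leq0.\]
Hence $\tau\sum_x1/m(x)=O(\sqrt n)$. The claim follows from $\sum_xm(x)\geq n^2/\sum_x m(x)^{-1}$.

\subsection{Smoothing kernels}
For the rest of Section 3 we assume \eqref{hyp}. By \eqref{qb} and Lemma \ref{spec} (iv),
\begin{equation}\label{UI}
\text{the variables $\sqrt n\,q(x)$ are uniformly integrable.}
\end{equation}
By the same lemma, we can choose $\ell=\ell_n\to\infty$ so slowly that $\ell\leq\log n$ and
\begin{equation}\label{slow}
\eps_\ell Q_\ell\to0,\qquad r_{\ell/2}(x)=\oP(n^{-1/2}).
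\end{equation}
In this subsection and the next, $U=V\setminus x$, $t=t_\ell$, $\eps=\eps_\ell$ and $R=R^U_\ell$. We omit the superscript $U$ from $m$, $C$, $\Phi$, $L_t$ and $L_\theta$. The letters $u,v,w$ denote distinct neighbors of $x$.

For a fixed function $\varphi\geq0$ on $V$, \eqref{R1} gives $\E_x\sum_{u\sim x}(R\varphi)(u)\leq K\ell^{-1}\sqrt n\,\E_x\varphi(x)$. We apply this to $q$ and to $\sqrt\omega$. Also, \eqref{two}, \eqref{R3} and \eqref{R2} give
\[(RC)(u,v)\leq K\ell^{-1}\sqrt n\,r_1(x)+Kn^{-1/2}\sqrt{\omega(v)}\,(R\sqrt\omega)(u).\]
Therefore
\begin{equation}\label{small}
(Rq)(u)=\OP(1/\ell),\qquad(RC)(u,v)=\OP(1/\ell).
\end{equation}

Let $\Lambda=L_t-L_\theta$. Since $\ell\to\infty$, this is a diagonal matrix with positive entries of order $\ell/\sqrt n$. For a function $W\geq0$ on $U$, define
\[\kappa^W=(L_t+W/g_\theta)^{-1}\Lambda,\qquad\kappa=\kappa^0.\]
By \eqref{res}, we have $0\leq\kappa^W\leq\kappa\leq K\ell n^{-1/2}R$. In particular, the row sums of $\kappa$ are at most $K$. Writing $L_\theta=L_t-\Lambda$ and using \eqref{res} again, we get for all functions $f$ and $s\geq0$,
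\begin{align}
\Delta f\leq s\quad&\Longrightarrow\quad f\leq\kappa f+KRs,\label{sub}\\
(\Delta+W)f\geq-s\quad&\Longrightarrow\quad f\geq\kappa^Wf-KRs.\label{super}
\end{align}
We denote the row $\kappa^W(u,\cdot)$ by $\kappa^W_u$.

\begin{lem}\label{kernel} Let $W\geq0$, possibly depending on $x$, satisfy $(RW)(u)=\oP(1)$. Then
\[\|\kappa^W_u-\rho/n\|_*=\oP(1).\]
\end{lem}
\begin{proof}
We first compute the mass of $\kappa_u^W$. By \eqref{R2} and \eqref{slow}, $\sum_{y\sim x}R(u,y)=1+\oP(1)$. Since $\kappa\one=\one-L_t^{-1}L_\theta\one$, it follows from \eqref{Lfacts} and \eqref{R1} that
\[(\kappa\one)(u)=1+O(1/\ell)-g_t(1-\theta)\sum_{y\sim x}R(u,y)=\rho+\oP(1).\]
By \eqref{res}, $\kappa-\kappa^W\leq KRW\kappa$. Hence also $\|\kappa_u^W\|_1=\rho+\oP(1)$.

Next consider the matrix $P=\eps(\kL+\eps I)^{-1}=\eps g_tR_\ell$ on the whole graph. We have
\[P-J/n=\eps\int_0^\infty e^{-\eps s}(e^{-s\kL}-J/n)\,ds.\]
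Split the integral at $s_0=n^{1/8}$. Each row of the first part has $1$-norm at most $2\eps s_0=o(n^{-1/4})$. The sum of the squared entries of the second part is at most
\[\sum_{i\geq2}\frac{\eps^2e^{-2s_0\gamma_i}}{(\gamma_i+\eps)^2}\leq\eps Q_\ell+ne^{-2s_0\gamma_*}\longrightarrow0.\]
Thus $\|P(x,\cdot)-1/n\|_*=\oP(1)$, and the same holds at $u$.

Let $p_u(y)$ be the contribution to $R_\ell(u,y)$ of the walks that do not start with the edge $ux$. Define $p_x(y)$ in the same way, with $u$ and $x$ exchanged. Then $R_\ell(u,\cdot)=p_u+tp_x$ and $R_\ell(x,\cdot)=p_x+tp_u$, so
\[R(u,y)\leq p_u(y)=\frac{R_\ell(u,y)-tR_\ell(x,y)}{1-t^2}.\]
If $y$ is not a neighbor of $x$, then $\Lambda(y,y)=\eps-\eps(\theta)=\eps(1+O(1/\ell))$, and so
\[\kappa(u,y)\leq(1+O(1/\ell))\,\frac{P(u,y)-tP(x,y)}{1-t^2}.\]
The mass of $\kappa_u$ on the neighbors of $x$ is $\OP(\eps)=\oP(n^{-1/4})$. Since $1/(1+t)\to\rho$, we conclude that $\nu_+=(\kappa^W_u-\rho/n)_+$ satisfies $\|\nu_+\|_*=\oP(1)$.

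Finally, let $\nu_-=(\rho/n-\kappa^W_u)_+$. Then $\nu_-\leq1/n$, so
\[\|\nu_-\|_*^2\leq n\|\nu_-\|_2^2\leq\|\nu_-\|_1\leq\rho-\|\kappa_u^W\|_1+\|\nu_+\|_1=\oP(1).\qedhere\]
\end{proof}

\subsection{Correlations around a removed vertex}
The following proposition is the main step of the proof.

\begin{prop}\label{key} For $h\geq0$,
\[n^{1/4}m(u)=\rho\av{X_n}+\oP(1),\qquad n^{1/2}C(u,v)=\rho^2\av{X_n^2}+\oP(1).\]
For $h>0$,
\[n^{3/4}\Phi(u,v,w)=\rho^3\av{X_n^3}+\oP(1).\]
\end{prop}
\begin{proof}
Let $\tilde\kappa=\kappa^{K_0q}$. By \eqref{small} and Lemma \ref{kernel}, the rows of $\kappa$ and $\tilde\kappa$ at neighbors of $x$ satisfy the hypothesis of Lemma \ref{repl}. For any two distinct neighbors of $x$, \eqref{R2}, \eqref{R3} and \eqref{slow} give
\begin{equation}\label{err1}
R(u,v)+(\kappa R)(u,v)\leq Kr_{\ell/2}(x)=\oP(n^{-1/2}).
\end{equation}
Moreover, \eqref{UI}, \eqref{small} and Lemma \ref{repl} give
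\begin{equation}\label{err2}
C(u,v)+(\kappa C)(u,v)+(\kappa C\kappa^{\top})(u,v)=\OP(n^{-1/2}).
\end{equation}

\noindent{\bf One and two points.} By \eqref{d1}, \eqref{sub} and \eqref{super},
\[\tilde\kappa m\leq m\leq\kappa m+Kn^{-1/4}/\ell.\]
The first claim follows from Lemma \ref{repl}. Similarly, \eqref{d2} gives
\[\tilde\kappa C\leq C\leq\kappa C+KR+Kn^{-1/2}J/\ell.\]
Using this once in each variable, we get
\[\tilde\kappa C\tilde\kappa^\top\leq C\leq\kappa C\kappa^\top+K(R+\kappa R)+Kn^{-1/2}J/\ell .\]
The second claim follows from \eqref{err1} and Lemma \ref{repl}.

\vspace{0.2cm}
\noindent{\bf Three points, upper bound.} By \eqref{d3} and \eqref{sub}, for all $y_1,y_2,y_3\in U$,
\[\Phi(y_1,y_2,y_3)\leq\sum_z\kappa(y_1,z)\Phi(z,y_2,y_3)+Kn^{-1/4}\Big(R(y_1,y_2)+R(y_1,y_3)+\frac{C(y_2,y_3)}\ell\Big).\]
We apply this to the variables $u$, $v$ and $w$ in turn. The result is
\[\Phi(u,v,w)\leq\av{\sigma(\kappa_u)\sigma(\kappa_v)\sigma(\kappa_w)}_U+Kn^{-1/4}\sum_{(y,z)}\Big(R+\kappa R+\frac{C+\kappa C+\kappa C\kappa^\top}\ell\Big)(y,z),\]
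where $(y,z)$ runs over $(u,v)$, $(u,w)$ and $(v,w)$. By \eqref{err1} and \eqref{err2}, the last term is $\oP(n^{-3/4})$. Lemma \ref{repl} now gives the upper bound.

\vspace{0.2cm}
\noindent{\bf Three points, lower bound.} Let $h>0$. Griffiths' inequality gives $C(y,z)\leq\Phi(y,z,w)/m(w)$. Hence \eqref{d4} implies that, for every $z\in U$,
\[(\Delta+W)\Phi(\cdot,z,w)\geq0,\qquad\text{where}\quad W(y)=K_0q(y)+K_0\frac{m(y)}{m(w)}\,C(y,w).\]
Note that $W$ does not depend on $z$. By the first claim and \eqref{low}, $1/m(w)=\OP(n^{1/4})$. Since $m\leq Kn^{-1/4}$, \eqref{small} shows that $(RW)(u)$ and $(RW)(v)$ are $\oP(1)$. By Lemma \ref{kernel}, the functions
\[\nu_u=\min\{\kappa^W_u,\rho/n\},\qquad\nu_v=\min\{\kappa^W_v,\rho/n\}\]
satisfy the hypothesis of Lemma \ref{repl}. Put $f(y)=\av{\sigma(\nu_u)\sigma(\nu_v)\sigma_y}_U$. Two applications of \eqref{super} give
\[\Phi(u,v,w)\geq\sum_{y,z}\kappa^W(u,y)\kappa^W(v,z)\Phi(y,z,w)\geq f(w).\]
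Because $\nu_u,\nu_v\leq1/n$, it follows from \eqref{d4} and Lemma \ref{apriori} that
\[(\Delta+K_0q)f\geq-K_0\,m\,(C\nu_u)(C\nu_v)\geq-Kn^{-5/4}.\]
A last application of \eqref{super} gives
\[f(w)\geq\av{\sigma(\nu_u)\sigma(\nu_v)\sigma(\tilde\kappa_w)}_U-Kn^{-3/4}/\ell,\]
and Lemma \ref{repl} completes the proof.
\end{proof}

\subsection{The law of the total spin}
Fix $h>0$ and consider \eqref{SD}. By the pairing bound and Lemma \ref{apriori}, $\pi(x)\leq Kn^{-1/4}q(x)$. So $n^{3/4}\pi(x)$ is uniformly integrable, by \eqref{UI}. In the sum defining $\pi(x)$, the terms with $\gh\in T$ contribute at most $K\tau q(x)$. The other terms with $|T|\geq5$ contribute at most $Kn^{-1/4}q(x)^2$. Also $\kN_x=1+\oP(1)$. Hence Proposition \ref{key} gives
\[n^{3/4}\pi(x)=2\binom d3\theta_c^3\rho^3\av{X_n^3}+\oP(1)=4a\av{X_n^3}+\oP(1).\]
On the other hand, $\E_x\Delta m^V(x)=g_\theta\eps(\theta)n^{-1/4}\av{X_n}$, and
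\[g_\theta\eps(\theta)=\frac{1-(d-1)\theta}{1+\theta}=-\frac{2b\lambda}{\sqrt n}+O(1/n).\]
Multiplying \eqref{SD} by $n^{3/4}$ and averaging over $x$, we obtain
\begin{equation}\label{stein}
\av{4aX_n^3-2b\lambda X_n-h}\longrightarrow0\qquad\text{for every }h>0.
\end{equation}

By Lemma \ref{apriori}, the laws of $X_n$ at zero field are uniformly sub-Gaussian. Let $\varrho$ be a subsequential limit. The field tilts the law by $e^{hX_n}$, so \eqref{stein} gives
\[\int(4az^3-2b\lambda z-h)e^{hz}\,\varrho(dz)=0\qquad\text{for every }h>0.\]
The left side is an entire function of $h$, so it also vanishes on the imaginary axis. By uniqueness of Fourier transforms, $\varrho'=(2b\lambda z-4az^3)\varrho$ in the sense of distributions. Thus $e^{az^4-b\lambda z^2}\varrho$ has derivative zero, and $\varrho$ is the law of $X_{\lambda,0}$. Using the sub-Gaussian bound again, we conclude that all moments converge and that, for all real $h$,
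\begin{equation}\label{Zh}
\frac{Z_n(\beta,hn^{-3/4})}{Z_n(\beta,0)}\longrightarrow\frac{I(\lambda,h)}{I(\lambda,0)}.
\end{equation}

\subsection{The partition function and the energy}
Let $B=0$. By \eqref{loc} and \eqref{cav2} with $j=0$ and $F=1$,
\[g_\theta\sum_{u\sim x}\big(\av{\sigma_x\sigma_u}-\theta\big)=\kN_x^{-1}\sum_{|T|\text{ even}}|T|\,\theta_T\av{\sigma_T}_{V\setminus x}.\]
The right side lies in $[0,Kq(x)]$, and the terms with $|T|\geq4$ contribute at most $Kq(x)^2$. Since $2\binom d2\theta_c^2\rho^2/g_{\theta_c}=2b$, Proposition \ref{key} gives
\[\sqrt n\sum_{u\sim x}\big(\av{\sigma_x\sigma_u}-\theta\big)=2b\,\E X_{\lambda,0}^2+\oP(1).\]
Define $F_n(\lambda)=\log Z_n(\beta,0)-\frac{dn}2\log\cosh\beta$. By \eqref{UI},
\[F_n'(\lambda)=\frac{\sqrt n}2\,\E_x\sum_{u\sim x}\big(\av{\sigma_x\sigma_u}-\theta\big)\longrightarrow b\,\E X_{\lambda,0}^2=\partial_\lambda\log I(\lambda,0).\]
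By \eqref{qb}, the functions $F_n'$ are uniformly bounded on compact sets. Hence $F_n(\lambda)-F_n(0)\to\log(I(\lambda,0)/I(0,0))$. Moreover,
\[\frac{dn}2\log\frac{\cosh\beta}{\cosh\beta_c}=\frac{\lambda d\theta_c\sqrt n}2+\frac{\alpha\lambda^2}2+o(1).\]
Together with \eqref{Zh}, this proves (i).

Let $Y_n=(H_n-d\theta_cn/2)/\sqrt n$ and $s,s'\in\R$. Applying (i) at $(\lambda+s',h+s)$ and at $(\lambda,h)$ gives
\[\E_{\mu_n}\big(e^{sX_n+s'Y_n}\big)\longrightarrow e^{\alpha\lambda s'+\alpha s'^2/2}\,\E\big(e^{sX+s'bX^2}\big).\]
Convergence of the Laplace transform on all of $\R^2$ implies (ii), and (iii) follows. \qed

\section{Proof of Theorem \ref{conv}}
In this section $\beta=\beta_c$, so $\Delta=g_{\theta_c}\kL$ on $V$. We write $m=m^V$, $\bar m=\E_xm(x)$ and $U=V\setminus x$.

The ``if'' part of (ii) is contained in Theorem \ref{main}. For $h=1$ we have $\av{X_n}=\av{X_n\sinh X_n}^0/\av{\cosh X_n}^0$. By the sub-Gaussian bound, this lies between $c\av{X_n^2}^0$ and $K(\av{X_n^2}^0)^{1/2}$. Thus
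\begin{equation}\label{equiv}
\liminf\chi_n(\beta_c,0)/\sqrt n>0\quad\Longleftrightarrow\quad\liminf n^{1/4}\bar m>0\ \text{ at }h=1.
\end{equation}
The ``if'' part of (i) now follows from Lemma \ref{spec} (i), \eqref{qb} and \eqref{low}.

To prove the converses, we fix $h\geq1$ and suppose that, for some $c_0>0$ and all large $n$,
\begin{equation}\label{c0}
\bar m\geq c_0h^{1/3}n^{-1/4}.
\end{equation}
Below, $c$ and $K$ depend only on $d$, $c_0$ and $\inf_n\gamma_2$. Constants that may also depend on $h$ are written $K_h$. By the last statement of Lemma \ref{apriori}, $m\leq K\bar m$.

\subsection{Proof of (i)}
Let $\Sigma=2\sum_x(\tau-\pi(x))_+$, so that $\Sigma\leq2n\tau$. By \eqref{SD} we have $\Delta m\leq\tau-\pi$, and $\sum_x\Delta m(x)=0$. Therefore
\begin{equation}\label{L1}
\sum_x|\Delta m(x)|\leq\Sigma,\qquad\sum_x|\pi(x)-\tau|\leq\Sigma.
\end{equation}
The spectral gap then gives
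\begin{equation}\label{flat}
\sum_x(m(x)-\bar m)^2\leq K\sum_xm(x)\Delta m(x)\leq K\bar m\Sigma\leq K_h.
\end{equation}
Call $x$ \emph{bad} if $|m(y)-\bar m|>\bar m/4$ for $y=x$ or for some neighbor $y$ of $x$. By \eqref{flat}, at most $K\Sigma/\bar m$ vertices are bad. If $x$ is not bad and $w\sim x$, then $m(w)-\theta m(x)\geq\bar m/8$, because $\theta\leq1/2$.

We have $(\sigma_w-\theta\sigma_x)(1+\theta\sigma_x\sigma_w)=(1-\theta^2)\sigma_w$. Summing over $\sigma_x$ as in Lemma \ref{cav}, we get
\[m(w)-\theta m(x)=(1-\theta^2)\kN_x^{-1}\sum_{|T|\text{ even},\,w\notin T}\theta_T\av{\sigma_w\sigma_T}_U .\]
For $T\neq\emptyset$, the set $T\cup\{w\}$ appears in the sum defining $\pi(x)$. Hence
\begin{equation}\label{edge}
0\leq m(w)-\theta m(x)-(1-\theta^2)\kN_x^{-1}m^U(w)\leq K\pi(x).
\end{equation}
Given distinct neighbors $u,v$ of $x$, choose a third neighbor $w$. Then $C^U(u,v)m^U(w)\leq\Phi^U(u,v,w)\leq K\pi(x)$. With \eqref{edge}, this gives $\bar m\,C^U(u,v)\leq K\pi(x)$ when $x$ is not bad. So for all $x$,
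\begin{equation}\label{qpi}
\bar m\,q(x)\leq K\big(\tau+|\pi(x)-\tau|+\bar m\one_{\{x\text{ bad}\}}\big).
\end{equation}
Summing over $x$, we obtain
\begin{equation}\label{qsum}
\sum_xq(x)\leq Kn\tau/\bar m\leq K_h\sqrt n .
\end{equation}

Now fix $\ell\geq1$. By \eqref{nb} and the spectral decomposition of $\kL$,
\begin{equation}\label{bubble}
\sum_zR_\ell(y,z)^2\leq K\Big(\frac1{n\eps_\ell^2}+\frac1{\gamma_2^2}\Big)\leq K.
\end{equation}
Let $\hat C$ and $\hat q$ denote $C$ and $q$ at inverse temperature $\atanh t_\ell$ and zero field. At these parameters, the inverse of $\Delta$ on a vertex set $U'$ is $R^{U'}_\ell$. So \eqref{d2} gives $\hat C^{U'}\leq R_\ell^{U'}$ for all $U'$, and then
\[R_\ell-\hat C^V\leq K_0R_\ell\,\hat q\,\hat C^V\leq K_0R_\ell\,\hat q\,R_\ell.\]
Taking the trace and using \eqref{bubble}, we find $\sum_xr_\ell(x)\leq K\sum_x\hat q(x)$. We bound $\hat q$ in two ways, by Griffiths' inequality and by $\hat C^U\leq R^U_\ell$:
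\begin{equation}\label{trace}
\sum_xr_\ell(x)\leq K\sum_xq(x),\qquad\sum_xr_\ell(x)\leq K\sum_x\sum_{u,v\sim x,\ u\neq v}R_\ell^{V\setminus x}(u,v).
\end{equation}

Suppose that $\liminf\chi_n/\sqrt n>0$. By \eqref{equiv}, \eqref{c0} holds for $h=1$. By \eqref{qsum} and \eqref{trace}, $\sum_xr_1(x)=O(\sqrt n)$. Lemma \ref{spec} (ii) then gives $\kE(G_n)=O(\sqrt n)$. \qed

\subsection{Proof of (ii)}
Suppose that $X_n$ converges to $X_{0,0}$ at zero field. By the sub-Gaussian bound, $n^{1/4}\bar m\to\xi(h):=\E X_{0,h}$ for every $h$.

Let $z_h=(h/4a)^{1/3}$. The density of $X_{0,h}-z_h$ is proportional to
\[\exp\big(-az^2(6z_h^2+4z_hz+z^2)\big)\leq\exp(-2az_h^2z^2).\]
Substituting $z=s/z_h$ and using dominated convergence gives $\xi(h)=z_h+o(1/z_h)$ as $h\to\infty$. Hence
\begin{equation}\label{delta}
\delta(h):=\frac{|h-4a\xi(h)^3|}{\xi(h)}\longrightarrow0\qquad\text{as }h\to\infty.
\end{equation}
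It also follows that \eqref{c0} holds for each $h\geq1$, with $c_0$ independent of $h$. So the previous subsection applies, and in particular $\sum_xr_1(x)\leq K\sqrt n$.

Fix $h\geq1$, and define
\[\psi(x)=\sum_{u,v\sim x,\ u\neq v}\big(C^U(u,v)-m^U(u)m^U(v)\big).\]
Then $0\leq\psi\leq q\leq\psi+K_hn^{-1/2}$. We first bound $\psi$, and then we bound $r_\ell$ in terms of $\psi$.

\vspace{0.2cm}
\noindent{\bf Step 1.} We claim that
\begin{equation}\label{psi}
\sum_x\psi(x)\leq\big(K\delta(h)+o(1)\big)\sqrt n .
\end{equation}
By \eqref{qsum}, \eqref{L1} and \eqref{flat}, we have $\kN_x=1+\oP(1)$, $\pi(x)=\OP(n^{-3/4})$ and $m(x)=\bar m(1+\oP(1))$. So \eqref{edge} gives $m^U(w)=\rho\bar m(1+\oP(1))$ for $w\sim x$. In $\pi(x)$ we keep only the triples of neighbors of $x$. For each triple we use $\Phi^U(u,v,w)\geq C^U(u,v)m^U(w)$, averaged over the three choices of $w$. This shows that, uniformly over $x$ in a set $V'$ of $n-o(n)$ vertices,
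\begin{equation}\label{pilow}
\pi(x)\geq(1-o(1))\big(4a\bar m^3+c\,\bar m\,\psi(x)\big).
\end{equation}
Put $\Sigma'=n|\tau-4a\bar m^3|$, so that $\Sigma'/\bar m=(\delta(h)+o(1))\sqrt n$. Since $(\tau-\pi)_+\leq\tau$ everywhere, \eqref{pilow} gives $\Sigma\leq2\Sigma'+o(n\tau)$. For $x\in V'$, it also gives
\[c\,\bar m\,\psi(x)\leq2|\pi(x)-\tau|+\Sigma'/n+o(\tau).\]
For $x\notin V'$ we use $\psi\leq q$ and \eqref{qpi}. Summing over $x$, with \eqref{L1} and the bound on the number of bad vertices, we get $\bar m\sum_x\psi(x)\leq K\Sigma'+o(n\tau)$. This is \eqref{psi}.

\vspace{0.2cm}
\noindent{\bf Step 2.} Fix $\ell\geq2$. Let $u,v$ be distinct neighbors of $x$, and let $f=C^U(\cdot,v)-m^U(v)m^U$, which is nonnegative. By \eqref{d1} and \eqref{d2}, on $U$ we have
\[(g_\theta L_\theta^U+K_0q)f\geq\delta_v-K_hn^{-1/2}(q+n^{-1/2}).\]
Since $f\geq0$, this remains true with $L^U_{t_\ell}$ in place of $L^U_\theta$. Inverting and using \eqref{res}, we obtain
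\[R_\ell^U(u,v)\leq Kf(u)+K(R^U_\ell\,q\,R^U_\ell)(u,v)+K_hn^{-1/2}\big(R_\ell(q+n^{-1/2})\big)(u).\]
We sum this over $x$, $u$ and $v$. The first term on the right gives $K\sum_x\psi(x)$. By \eqref{R1} and \eqref{qsum}, the last term gives at most $K_h\sqrt n/\ell$. For the middle term, we use $q\leq\psi+K_hn^{-1/2}$, \eqref{R3} and \eqref{R2}:
\[(R^U_\ell\,q\,R^U_\ell)(u,v)\leq(R_\ell\,\psi\,R_\ell)(u,v)+K_hr_1(x)/\ell.\]
By \eqref{bubble}, the sum of the right side is at most $K\sum_x\psi(x)+K_h\sqrt n/\ell$. Combining these bounds with \eqref{trace} and \eqref{psi}, we get
\[\limsup_{n\to\infty}n^{-1/2}\sum_xr_\ell(x)\leq K\delta(h)+K_h/\ell .\]
By Lemma \ref{spec} (ii), $\limsup\kE(G_n)/\sqrt n$ satisfies a bound of the same form. Let $\ell\to\infty$ and then $h\to\infty$. By \eqref{delta} and Lemma \ref{spec} (iii), this proves \eqref{hyp}. \qed

\section{Appendix: Proof of Lemma \ref{spec} and Corollary \ref{ex}}
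\subsection{Proof of Lemma \ref{spec}}
Let $\nu_d$ be the spectral measure of the Laplacian of the $d$-regular tree at a vertex, that is, the Kesten--McKay law. It is supported in $[2\gamma_*,2d]$. For $t\leq\theta_c$, the resolvent of the tree at $-\eps(t)$ has entries $g_tt^{{\rm dist}(y,z)}$. Hence $\int(\gamma+\eps(t))^{-1}\nu_d(d\gamma)=g_t$. Define
\[\kE_n(\eps)=\sum_{i\geq2}\frac1{\gamma_i+\eps}-n\int\frac{\nu_d(d\gamma)}{\gamma+\eps}.\]
Since $g_{\theta_c}=(d-1)/(d(d-2))$, we have $\kE_n(0)=\kE(G_n)$. Taking the trace in \eqref{nb} gives
\begin{equation}\label{A1}
g_{t_\ell}\sum_xr_\ell(x)=\eps_\ell^{-1}+\kE_n(\eps_\ell).
\end{equation}
Moreover,
\begin{equation}\label{A2}
\kE_n(0)-\kE_n(\eps)=\sum_{i\geq2}\frac{\eps}{\gamma_i(\gamma_i+\eps)}-n\int\frac{\eps\,\nu_d(d\gamma)}{\gamma(\gamma+\eps)}.
\end{equation}

(i) By \eqref{A2}, $\kE_n(\eps_1)\leq\kE(G_n)+K\sqrt n$. Now use \eqref{A1}.

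(ii) The hypothesis implies that there are $O(\sqrt n)$ cycles of each fixed length. So $G_n$ converges locally to the tree, and the empirical law of the $\gamma_i$ converges to $\nu_d$, by the method of moments. Thus in \eqref{A2} with $\eps=\eps_\ell$, the terms with $\gamma_i>\gamma_*$ cancel the integral up to $o(n\eps_\ell)=o(\sqrt n)$. With \eqref{A1}, this gives \eqref{star}. The sum $Q_\ell$ has $o(n)$ terms, and for expanders each of them is $O(\eps_\ell)$.

(iii) It suffices to consider a subsequence on which $\kE(G_n)\leq0$. There \eqref{star} holds, by (i), and it gives $\kE(G_n)\geq-(K/\ell+o(1))\sqrt n$ for every $\ell$.

(iv) The quantity $Q_\ell$ increases with $\ell$. So for every fixed $\ell'\geq\ell$, \eqref{star} gives $Q_\ell\leq Q_{\ell'}\leq(K/\ell'+o(1))\sqrt n$. Hence $Q_\ell=o(\sqrt n)$, and \eqref{star} becomes
\begin{equation}\label{A3}
g_{t_\ell}\,\E_xr_\ell(x)=\frac1{n\eps_\ell}+o(n^{-1/2}).
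\end{equation}
It remains to prove uniform integrability. Let $p_s=\int e^{-s\gamma}\nu_d(d\gamma)$, so that $p_s\leq e^{-s\gamma_*}$. We have $e^{-s\kL}(x,x)\geq1/n$ by the spectral decomposition, and $e^{-s\kL}(x,x)\geq p_s$ because the tree covers $G_n$. Hence, for every $x$,
\begin{align*}
g_{t_1}r_1(x)&=\int_0^\infty e^{-\eps_1s}\big(e^{-s\kL}(x,x)-p_s\big)\,ds\\
&\geq\int_0^\infty e^{-\eps_1s}\Big(\frac1n-e^{-s\gamma_*}\Big)_+ds\geq\frac1{n\eps_1}-\frac{K\log n}n .
\end{align*}
This lower bound agrees with the mean \eqref{A3} up to $o(n^{-1/2})$. So $\sqrt n\,r_1(x)$ differs from a bounded deterministic sequence by $o(1)$ in $L^1$. \qed

\subsection{Proof of Corollary \ref{ex}}
By Lemma \ref{spec} (ii) and (iii), an expander sequence satisfies \eqref{hyp} as soon as, for every fixed $\ell\geq1$,
\begin{equation}\label{A4}
\sum_xr_\ell(x)\leq(K/\ell+o(1))\sqrt n .
\end{equation}
Let $N_k$ be the number of non-backtracking walks of length $k$ that end at their starting point. Then $\sum_xr_\ell(x)=\sum_{k\geq1}N_kt_\ell^k$. The identity \eqref{nb} holds for every $0<t<\theta_c$, so $N_k$ is the coefficient of $t^k$ in
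\[\sum_{i=1}^n\frac{1-t^2}{1-(d-\gamma_i)t+(d-1)t^2}.\]
The adjacency eigenvalues $d$ and, if present, $-d$ each contribute at most $d(d-1)^{k-1}$. Let $z_0$ be the largest modulus of a root of $z^2-(d-\gamma_i)z+d-1$, over the other eigenvalues. Each of these contributes at most $2(k+1)z_0^k$. Therefore, for every $k_0$,
\begin{equation}\label{A5}
\sum_xr_\ell(x)\leq\sum_{k=1}^{k_0}\theta_c^kN_k+\frac{K\sqrt n}\ell+2n\sum_{k>k_0}(k+1)(\theta_cz_0)^k.
\end{equation}

In a Ramanujan graph, the adjacency eigenvalues other than $\pm d$ have modulus at most $2\sqrt{d-1}$, so $z_0=\sqrt{d-1}$. Take $k_0=\lceil(1+\eta)\log_{d-1}n\rceil-1$. The first sum in \eqref{A5} vanishes, and the last term is $O(n^{(1-\eta)/2}\log n)$. This proves (ii).

For the random regular graph, Friedman's theorem \cite{Fr} states that, with probability tending to one, all adjacency eigenvalues but the largest have modulus at most $2\sqrt{d-1}+o(1)$. On this event the last term of \eqref{A5} is $o(1)$ for $k_0=\lceil\log^2n\rceil$. To bound $N_k$ for $k\leq k_0$, run a uniform non-backtracking walk in the configuration model, and reveal the matching as the walk proceeds. Until the walk first revisits a vertex, each step does so with probability at most $dk/(dn-2k)$. There are $nd(d-1)^{k-1}$ walks in total, so $\E N_k\leq Kk^2(d-1)^k$. The configuration model is simple with probability bounded away from zero, so this bound also holds for the uniform simple graph.

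By Markov's inequality, the first sum in \eqref{A5} is at most $\log^7n$ with probability tending to one. We have thus found sets of graphs, of probability tending to one, such that every sequence chosen from them is an expander sequence satisfying \eqref{A4}. Theorem \ref{main} applies to every such sequence, which proves (i). \qed

\end{document}
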